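\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\code}{code}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\QK}{QK}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\br}{\mathbf r}
\newcommand{\bj}{\mathbf j}

\title[Stretched Schubert constants in quantum $K$-theory]
{Polynomiality and Degree of Stretched Schubert Structure Constants
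in Quantum $K$-Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Schubert structure constants in the quantum $K$-theory of
$\Fl(r_1,\dotsc,r_m;n)$ are piecewise polynomial in $n$ and the three Lehmer
codes. Their degree is at most $\binom{r_m-1}{2}$. This bound is optimal, and
we compute the term of that degree. For ordinary stretched Schubert structure
constants of generic shape we find the exact degree. We also prove
P.~Alexandersson's conjecture on stable Grothendieck--Lascoux expansions.
\end{abstract}

\maketitle

\section{Introduction}

The Schubert structure constants are the coefficients in
$\Sch_u\Sch_v=\sum_w c_{u,v}^w\Sch_w$. Let $N*u$ be the permutation with
Lehmer code $N\code(u)$. I.~Pak and Z.~Slonim showed that
$N\mapsto c_{N*u,N*v}^{N*w}$ is eventually quasipolynomial~\cite{PS}.
P.~Alexandersson then proved that it is eventually polynomial, and that this
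holds whenever the three codes are affine in $N$~\cite{Ale}. His theorem
treats one ray at a time, in ordinary cohomology, and does not give the
degree. We prove a version that holds in all parameters at once, in quantum
$K$-theory, with the optimal degree bound.

Fix positive integers $\br=(r_1<\dotsb<r_m)$, and put
\[
h\coloneqq r_m,\qquad D\coloneqq\binom{h-1}{2}.
\]
For $n>h$, the small quantum $K$-ring of the partial flag variety
$X=\Fl(\br;n)$ has a basis of Schubert classes $\cO^u$. Here $u\in S_n$ has
all its descents in $\br$, so $\code(u)\in\N^h$. Write
\[
\cO^u\cO^v=\sum_{w,\;d\in\N^m}C_{u,v}^{w,d}(n)\,Q^d\cO^w,
\]
and put $\deg Q_j=r_{j+1}-r_{j-1}$, where $r_0=0$ and $r_{m+1}=n$. The
coefficients with $d=0$ are structure constants of Grothendieck polynomials.
Those with $\ell(w)+\deg Q^d=\ell(u)+\ell(v)$ are Gromov--Witten invariants.
Under both conditions we recover $c_{u,v}^w$.

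A function on a set of lattice points is \emph{piecewise polynomial of degree
at most $D$} if it agrees with a polynomial of degree at most $D$ on each
relatively open face of some finite arrangement of affine hyperplanes. In an
\emph{affine family}, the codes of $u,v,w$, and also $n$ and $d$, are affine
functions of an integer $N\gg0$.

\begin{introtheorem}[see Theorem~\ref{thm:main}]
For fixed $\br$, only finitely many degrees $d$ occur as $n,u,v,w$ vary. For
each $d$, the number $C_{u,v}^{w,d}(n)$ is piecewise polynomial of degree at
most $D$ in $(\code(u),\code(v),\code(w),n)$. In particular, along every
affine family it is eventually a polynomial of degree at most $D$. The bound
is attained for every $\br$.
\end{introtheorem}

For Littlewood--Richardson coefficients, polynomiality under stretching is due
to H.~Derksen and J.~Weyman~\cite{DW}, and piecewise polynomiality to
E.~Rassart~\cite{Ras}.

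To describe the polynomials, let $\bar u\in S_h$ record the relative order of
$u(1),\dotsc,u(h)$, and let $a$ be the decreasing rearrangement of
$(u(1)-1,\dotsc,u(h)-1)$. Define $(\bar v,b)$ and $(\bar w,c)$ from $v$ and
$w$ in the same way. Writing $|a|$ for the sum of the entries, we have
$\ell(u)=|a|-\binom h2+\ell(\bar u)$. Put
\begin{equation}\label{eq:e}
e\coloneqq|c|+nd_m+\binom h2-|a|-|b|.
\end{equation}
In an affine family, $\bar u,\bar v,\bar w$ are eventually constant. The
slopes $\lambda,\mu,\nu$ of $a,b,c$ are the sorted slopes of the three codes,
and we call $(\lambda,\mu,\nu)$ the \emph{shape} of the family. The top
coefficient factors as follows. We state the case $d=0$ here and treat all $d$
below.

\begin{introtheorem}[see Theorem~\ref{thm:leading}]
Let $h\ge3$. Along an affine family with $d=0$ and $e$ constant, the
coefficient of $N^D$ is
\[
(-1)^e\binom{\binom h2}{e}\,C_{\bar u,\bar v}^{\bar w}\,V(\lambda,\mu,\nu),
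\]
where $C_{\bar u,\bar v}^{\bar w}$ is the structure constant in the $K$-theory
of complete flags in $\mathbb C^h$, and $V(\lambda,\mu,\nu)$ is the
coefficient of $N^D$ in $c_{N\lambda,N\mu}^{N\nu}$.
\end{introtheorem}

This is an asymptotic extension of the exact product formula of
E.~Richmond~\cite{Ric}, which concerns cohomology with $e=0$; see also
N.~Ressayre~\cite{Res}.

Write $\lambda_I=\sum_{i\in I}\lambda_i$. A shape is \emph{generic} if each of
$\lambda,\mu,\nu$ has $h$ distinct entries and $\lambda_I+\mu_J\ne\nu_K$
whenever $0<|I|=|J|=|K|<h$.

\begin{introtheorem}[see Proposition~\ref{prop:hive} and Theorem~\ref{thm:exact}]
Let $f(N)$ be the eventual polynomial of $c_{u,v}^w$ along an affine family
with $\ell(w)=\ell(u)+\ell(v)$. If $f\ne0$, then $c_{\lambda,\mu}^\nu\ne0$ and
$\deg f\le\deg c_{N\lambda,N\mu}^{N\nu}$. If moreover the shape is generic,
then
\[
\deg f=\binom{h-1}{2}-\ell(\bar u)-\ell(\bar v)+\ell(\bar w).
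\]
\end{introtheorem}

The stable key expansion of~\cite{Ale} also extends to $K$-theory, as
conjectured there.

\begin{introtheorem}[see Theorem~\ref{thm:lascoux}]
If the code of $w$ is affine in $N$, then for $N\gg0$ the Grothendieck
polynomial of $w$ is a fixed positive combination of Lascoux polynomials with
affine indices.
\end{introtheorem}

Our main tool is a formula that extracts a Schubert coefficient from a quantum
$K$-class. It plays the role that M.~Watanabe's duality~\cite{Wat} has
in~\cite{Ale}. It writes every structure constant as a signed sum of
Littlewood--Richardson coefficients for $GL_h$, and the number of terms is
bounded in terms of $\br$. In the quantum cohomology of a Grassmannian it
becomes the rim hook rule of A.~Bertram, I.~Ciocan-Fontanine and
W.~Fulton~\cite{BCFF}. Related results are the residue formulas of V.~Gorbounov
and C.~Korff for Grassmannians~\cite{GK}, and the rim hook rule of W.~Gu and
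E.~Kalashnikov for flag varieties, which uses a different basis~\cite{GuK}.

Section~\ref{sec:fiber} expresses Schubert classes through the fiber of $X$
over the Grassmannian of $h$-planes. Section~\ref{sec:duality} proves the
extraction formula, and Section~\ref{sec:poly} deduces piecewise
polynomiality. Degrees and leading coefficients are computed in
Section~\ref{sec:degree}, and Lascoux expansions in Section~\ref{sec:lascoux}.

\section{Schubert classes from the fiber}\label{sec:fiber}

Let $0=\cS_0\subset\cS_1\subset\dotsb\subset\cS_{m+1}=\mathbb C^n$ be the
tautological bundles on $X$, and put $\Lambda_z(\cS)=\sum_pz^p\wedge^p\cS$. In
this section we use the equivariant ring $\QK_t(X)$, where $t_1,\dotsc,t_n$
are the characters of the diagonal torus. The class $\cO^u$ belongs to a
Schubert variety of codimension $\ell(u)$ for the standard coordinate flag. All
products are quantum products. We need three known facts.

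\begin{enumerate}
\item[(F1)] Products of Schubert classes are polynomial in $Q$~\cite{ACT}.
\item[(F2)] Over $\Z[t^{\pm1}][[Q]]$, the ring $\QK_t(X)$ is generated by the
exterior powers of the $\cS_j$ and the $\cS_{j+1}/\cS_j$, with defining
relations
\begin{multline*}
\qquad\Lambda_z(\cS_{j+1})=\Lambda_z(\cS_j)\Lambda_z(\cS_{j+1}/\cS_j)\\
+\frac{z^{r_{j+1}-r_j}Q_j}{1-Q_j}\det(\cS_{j+1}/\cS_j)
\bigl(\Lambda_z(\cS_j)-\Lambda_z(\cS_{j-1})\bigr)
\end{multline*}
for $1\le j\le m$~\cite{HK,AHMOX}. Thus $S_n$ acts by ring automorphisms that
permute the $t_l$ and fix the generators.
\item[(F3)] The Schubert point has class
$\prod_{j=1}^m\prod_{l=r_j+1}^{r_{j+1}}\Lambda_{-1/t_l}(\cS_j)$. The operators
$f\mapsto(t_{i+1}f-t_is_if)/(t_{i+1}-t_i)$ send Schubert classes to Schubert
classes and produce all of them from the point~\cite{AHMOX}.
\end{enumerate}
Compared with~\cite{AHMOX}, we have reversed the order of the $t_l$ and
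adjoined the scalar matrices, which act trivially on $X$.

A \emph{standard monomial} is a product that has, for each $1\le j\le m$,
exactly $r_{j+1}-r_j$ factors $\wedge^p\cS_j$ with $0\le p\le r_j$. By (F3),
each Schubert class is a $\Z[t^{\pm1}]$-combination of standard monomials.
There are $\prod_j\binom{r_{j+1}}{r_j}$ of these, which is the rank of the
ring. So they form a basis, and the transition matrix to the Schubert basis
does not involve $Q$. \emph{An identity between a Schubert class and a
$\Z[t^{\pm1}]$-combination of standard monomials can therefore be checked at
$Q=0$.}

We now apply this to the fiber $Y=\Fl(r_1,\dotsc,r_{m-1};h)$, which is a point
if $m=1$. Call its torus characters $T_1,\dotsc,T_h$, and put
$Q'=(Q_1,\dotsc,Q_{m-1})$. Let $U$ be the $\Z$-span of its standard monomials.
By (F1),
\[
M\coloneqq\Z[T^{\pm1}][Q']\otimes U
\]
is a subring of $\QK_T(Y)$. The group $S_h$ acts on $M$ by permuting the
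$T_i$. Put
\[
y_i=1-T_i,\qquad \Delta=\prod_{i<l}(y_i-y_l),\qquad
\cA f=\Delta^{-1}\sum_{\pi\in S_h}\sgn(\pi)\,\pi f,
\]
and define elements of $M$ by
\[
E_\sigma=T_2T_3^2\dotsm T_h^{h-1}\,\cO^\sigma,\qquad
p_i=(-1)^{h-1}\frac{T_i^h}{T_1\dotsm T_h}\,\Lambda_{-1/T_i}(\cS_{m-1}).
\]
Here $\cO^\sigma$ runs over the Schubert classes of $Y$, so the $E_\sigma$ form
a basis of $M$ over $\Z[T^{\pm1}][Q']$. By (F3), for each $\sigma$ and $i<h$
there is a $\sigma'$ with
\begin{equation}\label{eq:left}
T_{i+1}\frac{E_\sigma-s_iE_\sigma}{T_{i+1}-T_i}=E_{\sigma'}.
\end{equation}
For the point class, $E_\sigma$ is a polynomial of degree less than $l$ in
$T_l$, with coefficients in $U$. The operation \eqref{eq:left} preserves this
property. Hence
\begin{equation}\label{eq:stair}
E_\sigma=\sum_{0\le s_l<l}y^s\epsilon_{\sigma,s},
\qquad\epsilon_{\sigma,s}\in U.
\end{equation}

Send the $p$-th elementary symmetric polynomial in $T$ to $\wedge^p\cS_m$.
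Since $\det\cS_m$ is a unit, we may form
\[
B\coloneqq\QK_t(X)\otimes_{\Z[T^{\pm1}]^{S_h}}\Z[T^{\pm1}].
\]
It is free of rank $h!$ over $\QK_t(X)$, and $\cA$ acts on its second factor.
The relations (F2) with $j<m$ are exactly those of $Y$. We obtain a ring
homomorphism $\psi\colon M\to B$ that fixes $T$, $Q'$ and the tautological
classes, and commutes with $\cA$.

Put $(z|t)^k=\prod_{l=1}^k(1-z/t_{n+1-l})$. The map $u\mapsto(a,\bar u)$ is a
bijection onto the pairs consisting of a sequence $n>a_1>\dotsb>a_h\ge0$ and a
Schubert index for $Y$. The second identity below is a pushforward formula of
Kempf--Laksov type. We derive it by dominant sorting, as in~\cite{Ale}.

\begin{lemma}[Relations and representatives]\label{lem:rep}
In $B$ we have
\[
(T_i|t)^n=Q_m\psi(p_i),\qquad
\cO^u=\cA\Bigl(\prod_{i=1}^h(T_i|t)^{a_i}\,\psi(E_{\bar u})\Bigr).
\]
\end{lemma}

\begin{proof}
The coefficient of $z^n$ in the relation with $j=m$ gives
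\[
\frac{\det(\mathbb C^n/\cS_m)}{1-Q_m}=\frac{t_1\dotsm t_n}{T_1\dotsm T_h}.
\]
Now put $z=-1/T_i$ in that relation, so that $\Lambda_z(\cS_m)=0$, and
multiply by $(-T_i)^n/(t_1\dotsm t_n)$. This gives the first identity.

In the second, the argument of $\cA$ has degree at most $a_i+i-1\le n-1$ in
$T_i$, by \eqref{eq:stair}. Its image is symmetric of degree at most $n-h$ in
each $T_i$. Such a polynomial is a combination of products of $n-h$ elementary
symmetric polynomials, of degrees $0$ to $h$. So the right side is a
combination of standard monomials of $X$, and we may put $Q=0$.

Pull back to the complete flag variety, with tautological line bundles
$L_i=1-x_i$. Let $\partial_i$ be the divided difference in $x$, and put
$\bar\partial_if=\partial_i((1-x_{i+1})f)$. Let $\tau=\bar u^{-1}w_0\in S_h$.
Then $u\tau$ is dominant with code $a$, and $\ell(u\tau)=\ell(u)+\ell(\tau)$.
The recursion for double Grothendieck polynomials gives
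\begin{equation}\label{eq:sorting}
\cO^u=\bar\partial_\tau\prod_i(L_i|t)^{a_i},\qquad
E_{\bar u}=\bar\partial_\tau\prod_{i<l\le h}(x_i-y_l)\qquad(Q=0).
\end{equation}
The product $\prod_{i<l}(x_i-y_l)$ vanishes when $y$ is a nontrivial
permutation of $x_1,\dotsc,x_h$, and equals $\Delta$ when $y=x$. Symmetric
functions of $y$ and of $x_1,\dotsc,x_h$ agree in our ring. Hence
\[
\cA\Bigl(F(T)\prod_{i<l}(x_i-y_l)\Bigr)=F(L_1,\dotsc,L_h)
\]
for every polynomial $F$. Take $F=\prod_i(T_i|t)^{a_i}$ and apply
$\bar\partial_\tau$, which is linear over these symmetric functions.
\end{proof}

The next lemma is a case of the Seidel product formula of T.~Ikeda, T.~Kouno
and S.~Naito~\cite{IKN}. We include a proof in our conventions. On either $X$
or $Y$, let $\theta$ lower the indices of the torus characters cyclically by
one.

\begin{lemma}[Rotation]\label{lem:rot}
The map $f\mapsto\Lambda_{-1/t_n}(\cS_m)\,\theta f$ permutes the Schubert
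classes of $X$ up to monomials in $Q$. The map
$f\mapsto(-1)^{h-1}p_h\,\theta f$ permutes the $E_\sigma$ up to monomials in
$Q'$.
\end{lemma}

\begin{proof}
The second assertion is the first one for $Y$, because
\[
\frac{T_h^h}{T_1\dotsm T_h}\,\theta(T_2T_3^2\dotsm T_h^{h-1})
=T_2T_3^2\dotsm T_h^{h-1}.
\]
It is trivial when $Y$ is a point, so we may assume it by induction on $m$.

We have $\Lambda_{-1/t_n}(\cS_m)=\prod_i(1-T_i/t_n)$. Thus the first map
replaces each $a_i$ by $a_i+1$ in Lemma~\ref{lem:rep}. If $a_1<n-1$, the
result is a Schubert class. If $a_1=n-1$, replace $(T_1|t)^n$ by
$Q_m\psi(p_1)$ and rotate the variables $T$ inside $\cA$. This contributes the
sign $(-1)^{h-1}$ and turns $p_1E_{\bar u}$ into $p_h\theta E_{\bar u}$. By the
second assertion, we get a monomial in $Q$ times the Schubert class indexed by
$((a_2+1,\dotsc,a_h+1,0),\sigma)$, where $\bar u\mapsto\sigma$ is a bijection.
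The two cases together give a bijection of the indices.
\end{proof}

\section{A duality formula}\label{sec:duality}

From now on $t_1=\dotsb=t_n=1$. Put $G_u=\cA(y^aE_{\bar u})\in M$. By
Lemma~\ref{lem:rep},
\[
\psi(G_u)=\cO^u,\qquad y_i^n=Q_m\psi(p_i)\ \text{ in }B.
\]
Let $U_n\subset\Z[y]\otimes U$ consist of the symmetric elements of degree at
most $n-h$ in each $y_i$. The map $\psi$ identifies $U_n$ with the $\Z$-span
of the standard monomials of $X$, so the $G_u$ form a $\Z$-basis of $U_n$.

We first let affine permutations act. Invert $Q'$, and let $\cE$ be the span of
the $E_\sigma$ over $\Z[Q'^{\pm1}]$. By Lemma~\ref{lem:rot}, $p_h$ becomes a
unit, and so do its conjugates $p_i$. An \emph{affine permutation} is a
bijection $g\colon\Z\to\Z$ with $g(i+h)=g(i)+h$. Write
\begin{equation}\label{eq:g}
g(i)=\pi^{-1}(i)+hj_i\quad(1\le i\le h),\qquad \pi\in S_h,\ \bj\in\Z^h,
\end{equation}
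and set $R_gf=p^{\bj}\,\pi f$, where $p^{\bj}=\prod_ip_i^{j_i}$. We read the
indices of $T$ modulo $h$. The definitions give
\[
R_gR_{g'}=R_{g'\circ g},\qquad R_g(T_{g(i)}f)=T_i\,R_gf.
\]
An \emph{inversion} of $g$ is a pair $l<l'$ with $g(l)>g(l')$, taken up to
simultaneous translation by $h$.

\begin{lemma}[Inversions]\label{lem:inv}
We have $R_g\cE\subseteq\sum_I\bigl(\prod_{(l,l')\in I}T_l/T_{l'}\bigr)\cE$,
where $I$ runs over the subsets of the set of inversions of $g$.
\end{lemma}

\begin{proof}
If $g$ has no inversions, it is a power of $\varrho\colon i\mapsto i+1$. Since
$R_\varrho=p_h\theta$, Lemma~\ref{lem:rot} gives $R_g\cE=\cE$. By
\eqref{eq:left},
\[
R_{s_i}\cE\subseteq\cE+(T_i/T_{i+1})\cE
\]
for $1\le i<h$, and conjugation by $R_\varrho$ extends this to all $i\in\Z$.
If $g$ has an inversion, choose $i$ with $g(i)>g(i+1)$ and write
$g=g'\circ s_i$. The inversions of $g$ are $(i,i+1)$ and the images under
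$s_i$ of the inversions of $g'$. Now use $R_g=R_{s_i}R_{g'}$ and induction.
\end{proof}

For $F\in M$, let $[E_\sigma]F$ denote its coordinate in the basis
$(E_\sigma)$. We expand this Laurent polynomial in $T=1-y$ as a power series
in $y$.

\begin{theorem}[Coefficient extraction]\label{thm:dual}
If $f\in M$ is $S_h$-invariant, then the coefficient of $\cO^w$ in $\psi(f)$
is $\Theta_w(\Delta f)$, where
\[
\Theta_w(F)\coloneqq\sum_{\bj\in\N^h}Q_m^{|\bj|}\,
[y^{c+n\bj}]\,[E_{\bar w}]\bigl(p^{\bj}F\bigr).
\]
\end{theorem}

\begin{proof}
Extend $\psi$, $\cA$ and $\Theta_w$ to $M[[Q_m]]$, and let $J$ be the ideal
generated by the $y_i^n-Q_mp_i$. It is $S_h$-stable, and $\psi(J)=0$. Also
$\Theta_w(J)=0$. Indeed, in $\Theta_w(y_i^nF)$ the terms with $j_i=0$ vanish
because $c_i<n$, and the others add up to $\Theta_w(Q_mp_iF)$.

Let $\delta=(h-1,\dotsc,1,0)$, so that $f=\cA(y^\delta f)$. The monomials $y^s$
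with $0\le s_i<n$ span $\Z[T^{\pm1}]/(y_1^n,\dotsc,y_h^n)$. Reducing one order
of $Q_m$ at a time, we write $y^\delta f=F+F'$, where $F'\in J$ and $F$ is a
combination of these monomials with coefficients in $U[Q'][[Q_m]]$. Then
$\psi(\cA F')=0$ and $\Delta\cA F'\in J$, while $\cA F\in U_n[Q'][[Q_m]]$. It
therefore suffices to show that $\Theta_w(\Delta G_u)$ is $1$ for $u=w$ and
$0$ otherwise.

Extend $a$ and $c$ to $\Z$ by $a_{i+h}=a_i-n$ and $c_{i+h}=c_i-n$. Both
sequences are strictly decreasing. Since
$\Delta G_u=\sum_\pi\sgn(\pi)\pi(y^aE_{\bar u})$, we have
\[
\Theta_w(\Delta G_u)=\sum_{\pi\in S_h,\ \bj\in\N^h}\sgn(\pi)\,Q_m^{|\bj|}\,
[y^z][E_{\bar w}]R_gE_{\bar u},\qquad z_i=c_i-a_{g(i)},
\]
with $g$ as in \eqref{eq:g}. The sequence $z$ has period $h$, and in a nonzero
term all $z_i\ge0$.

Suppose that a term is nonzero and that $g$ has an inversion $(l,l')$. Choose
$i\le l$ with $g(i)$ maximal. No inversion ends at $i$, and $q\ge1$ inversions
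start at $i$. By Lemma~\ref{lem:inv}, $[E_{\bar w}]R_gE_{\bar u}$ is a
polynomial of degree at most $q$ in $T_i$. Hence $z_i\le q$. But one of these
$q$ inversions $(i,i')$ has $g(i')\le g(i)-q$. Using $z_{i'}\ge0$, we get
\[
z_i>c_{i'}-a_{g(i)}\ge a_{g(i')}-a_{g(i)}\ge q,
\]
a contradiction.

So $g=\varrho^{|\bj|}$ in every nonzero term. Then $R_gE_{\bar u}\in\cE$,
which forces $z=0$. In particular $a_{h+|\bj|}=c_h\ge0$, so $\bj=0$ and $g$ is
the identity. This term is $1$ if $(a,\bar u)=(c,\bar w)$ and $0$ otherwise.
\end{proof}

\section{Piecewise polynomiality}\label{sec:poly}

For arbitrary $a,b,c\in\Z^h$, put
\[
L(a,b,c)\coloneqq[y^c]\,\Delta\,\cA(y^a)\cA(y^b).
\]
This function is alternating in each argument, and it vanishes unless
$|a|+|b|-|c|=\binom h2$. For weakly decreasing $\lambda,\mu,\nu$, we have
$L(\lambda+\delta,\mu+\delta,\nu+\delta)=c_{\lambda,\mu}^\nu$. Expanding
$\Delta^{-1}$ gives Steinberg's formula
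\begin{equation}\label{eq:steinberg}
L(a,b,c)=\sum_{\pi,\pi'\in S_h}\sgn(\pi\pi')\,
\mathcal K(\pi a+\pi'b-c-\delta),
\end{equation}
where $\mathcal K$ is the Kostant partition function of $GL_h$. The positive
roots form a unimodular system of $\binom h2$ vectors of rank $h-1$. Hence
$\mathcal K$ is a polynomial of degree $D$ on each closed chamber of the cone
they span, and the walls lie in hyperplanes
$\sum_{i\in I}z_i=0$~\cite{Stu,DLS}. So $L$ is piecewise polynomial of degree
at most $D$; this is the argument of~\cite{Ras}.

Take new sets of $h$ variables $\xi$ and $\eta$, and put
$E_\sigma(\xi)=\sum_s\xi^s\epsilon_{\sigma,s}$. Define
\[
\Omega_{\bj}\coloneqq
[E_{\bar w}]\bigl(p^{\bj}E_{\bar u}(\xi)E_{\bar v}(\eta)\bigr)
=\sum_{s,s',s''\in\N^h}\omega_{\bj}^{s,s',s''}\xi^s\eta^{s'}y^{s''}.
\]
This is a polynomial in $\xi,\eta,Q'$ and $T^{\pm1}$, expanded at $y=0$. It
depends on $\bar u,\bar v,\bar w$, but not on $a,b,c$ or $n$.

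\begin{proposition}[Reduction to Littlewood--Richardson coefficients]
\label{prop:LR}
We have
\[
\sum_dC_{u,v}^{w,d}(n)\,Q^d=\sum_{\bj\in\N^h}Q_m^{|\bj|}\sum_{s,s',s''}
\omega_{\bj}^{s,s',s''}\,L(a+s,\,b+s',\,c+n\bj-s'').
\]
Only terms with $|s|+|s'|+|s''|=e$ contribute to $C_{u,v}^{w,d}(n)$.
\end{proposition}

\begin{proof}
By \eqref{eq:stair}, $G_u=\sum_s\cA(y^{a+s})\epsilon_{\bar u,s}$. Apply
Theorem~\ref{thm:dual} to $f=G_uG_v$. The last assertion follows from
\eqref{eq:e} and the degree condition for $L$.
\end{proof}

To bound the number of terms uniformly, we use the sign rule
\begin{equation}\label{eq:sign}
(-1)^{\ell(w)+\deg Q^d-\ell(u)-\ell(v)}\,C_{u,v}^{w,d}(n)\ge0.
\end{equation}
It is due to M.~Brion~\cite{Bri} for $d=0$. The general case is in the recent
preprint~\cite{Pos}.

\begin{proposition}[Uniform bounds]\label{prop:bound}
For fixed $\br$, only finitely many pairs $(d,e)$ arise from nonzero structure
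constants.
\end{proposition}

\begin{proof}
By \eqref{eq:sign}, the nonnegative combinations of the elements
$(-1)^{\ell(w)+\deg Q^d}Q^d\cO^w$ are closed under multiplication. The class
$\det\cS_m=1-\cO^{s_h}$ is $1$ plus such an element. Therefore, if
$C_{u,v}^{w,d}(n)\ne0$, then $Q^d\cO^w$ occurs in $(\det\cS_m)^k\cO^u\cO^v$
for every $k\ge0$. By Theorem~\ref{thm:dual}, its coefficient there is given
by Proposition~\ref{prop:LR} with $(T_1\dotsm T_h)^k\Omega_{\bj}$ in place of
$\Omega_{\bj}$.

In the basis $(E_\sigma)$, multiplication by $p_i$ is a fixed matrix of
Laurent polynomials in $T$. So there are constants $k_0$ and $\gamma$,
depending only on $\br$, with the following property. For $|\bj|=d_m$ and
$k=k_0(d_m+1)$, the product $(T_1\dotsm T_h)^k\Omega_{\bj}$ is a polynomial in
$\xi,\eta,y$ of degree at most $\gamma(d_m+1)$. Consequently
\[
0\le e\le\gamma(d_m+1).
\]
On the other hand, $e\ge nd_m-2hn$ by \eqref{eq:e}. For $n\ge2\gamma$ these
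inequalities give $d_m\le4h+1$, and so they also bound $e$. Only finitely many
$\Omega_{\bj}$ are now involved, and each is polynomial in $Q'$. This bounds
$d_1,\dotsc,d_{m-1}$. The finitely many $n<2\gamma$ are covered by (F1).
\end{proof}

\begin{theorem}[Piecewise polynomiality]\label{thm:main}
For fixed $\br$, there is a finite set of degrees $d$ outside which all
$C_{u,v}^{w,d}(n)$ vanish. For each $d$, the number $C_{u,v}^{w,d}(n)$ is
piecewise polynomial of degree at most $D$ in
$(\code(u),\code(v),\code(w),n)$. Along every affine family it is eventually a
polynomial of degree at most $D$, which is zero unless $d$ and $e$ are
constant. For every $\br$, some affine family attains degree $D$.
\end{theorem}

\begin{proof}
For $i\le h$,
\[
u(i)-1=\code(u)_i+\#\{l<i:\bar u(l)<\bar u(i)\}.
\]
Thus $\bar u=\sigma$ exactly when the numbers on the right, computed with
$\sigma$ in place of $\bar u$, have relative order $\sigma$. This is a system
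of linear inequalities, and on its solution set $a$ is an affine function of
$\code(u)$. We may therefore fix $\bar u,\bar v,\bar w$.

By Propositions~\ref{prop:LR} and~\ref{prop:bound}, $C_{u,v}^{w,d}(n)$ is then
one fixed finite integer combination of values of $L$ at affine functions of
$(a,b,c,n)$. It is piecewise polynomial of degree at most $D$ because $L$ is.
An affine ray eventually stays in one face of a finite arrangement. Together
with Proposition~\ref{prop:bound}, this proves the assertions on affine
families.

Finally, $h$-Grassmannian permutations give all Littlewood--Richardson
coefficients for $GL_h$. These count integer hives with $D$ interior
vertices~\cite{KT}. Take the boundary of an integer hive in which every rhombus
inequality is strict. Its hive polytope has dimension $D$, so the stretching
polynomial has degree $D$.
\end{proof}

\begin{remark}
The preprint~\cite{Pos} is used only in Proposition~\ref{prop:bound}. For
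fixed $d$ and $e$, the sum in Proposition~\ref{prop:LR} is already finite, so
polynomiality and the degree bound hold without it. For $d=0$, Brion's theorem
suffices.
\end{remark}

\section{Degrees and leading coefficients}\label{sec:degree}

For $h\ge3$, the top-degree parts of the chamber polynomials of $\mathcal K$
give the volumes of flow polytopes. This volume is continuous on the cone of
positive roots. It vanishes on the boundary, where the flow across some cut is
zero and the polytope has dimension less than $D$. By \eqref{eq:steinberg}, for
integer vectors with $|\lambda|+|\mu|=|\nu|$, the limit
\[
V(\lambda,\mu,\nu)\coloneqq
\lim_{N\to\infty}N^{-D}L(N\lambda+a_0,N\mu+b_0,N\nu+c_0)
\]
exists and is the same for all offsets with $|a_0|+|b_0|-|c_0|=\binom h2$.

\begin{theorem}[The top coefficient]\label{thm:leading}
Let $h\ge3$. Consider an affine family of shape $(\lambda,\mu,\nu)$ with
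$n=n_1N+n_0$ and with $d,e$ constant. Let $\bar C$ be the coefficient of
$Q_1^{d_1}\dotsm Q_{m-1}^{d_{m-1}}\cO^{\bar w}$ in the nonequivariant product
\[
\Lambda_{-1}(\cS_{m-1})^{d_m}\cO^{\bar u}\cO^{\bar v}\in\QK(Y).
\]
Then the coefficient of $N^D$ in the eventual polynomial is
\[
(-1)^{e+(h-1)d_m}\binom{\binom h2}{e}\,\bar C
\sum_{\bj\in\N^h,\ |\bj|=d_m}V(\lambda,\mu,\nu+n_1\bj).
\]
\end{theorem}

\begin{proof}
In Proposition~\ref{prop:LR}, every relevant value of $L$ with a given $\bj$
equals $V(\lambda,\mu,\nu+n_1\bj)N^D+O(N^{D-1})$. The sum of their weights is
the coefficient of $z^e$ in $\Omega_{\bj}$ after all $\xi_i,\eta_i,y_i$ are set
equal to $z$.

The structure constants of $\QK_T(Y)$ and the Schubert coordinates of $p_i$
depend only on the ratios $T_i/T_l$, since scalars act trivially on $Y$. They
therefore specialize to their nonequivariant values. In particular, $p_i$
becomes $(-1)^{h-1}\Lambda_{-1}(\cS_{m-1})$. Each of $E_\sigma$,
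$E_\sigma(\xi)$ and $E_\sigma(\eta)$ becomes $(1-z)^{\binom h2}\cO^\sigma$. So
the relevant $Q'$-coefficient of $\Omega_{\bj}$ becomes
$(-1)^{(h-1)d_m}(1-z)^{\binom h2}\bar C$, and we take the coefficient of $z^e$.
\end{proof}

\begin{example}
Stretch $u=3142$, $v=1432$ and $w=4321$, with $h=3$. For $N\ge2$ the relative
orders are $312$, $132$ and $321$, so $e=0$ and $\bar C=1$. The shape is
$((2,1,0),(2,1,0),(3,2,1))$, with Littlewood--Richardson polynomial $N+1$. The
theorem gives leading term $N$. The exact value is $N-1$~\cite{PS}.
\end{example}

\begin{proposition}[Comparison with the shape]\label{prop:hive}
Let $f\ne0$ be the eventual polynomial of an affine family with $d_m=0$ and
shape $(\lambda,\mu,\nu)$. Then $c_{\lambda,\mu}^\nu\ne0$ and
$\deg f\le\deg c_{N\lambda,N\mu}^{N\nu}$.
\end{proposition}

\begin{proof}
Let $\Pi$ be the hive polytope of the shape. Up to sign, each nonzero value of
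$L$ in Proposition~\ref{prop:LR} counts the integer hives with some boundary at
bounded distance from $N(\lambda,\mu,\nu)$. The boundaries of real hives form a
closed cone, so $f\ne0$ implies $\Pi\ne\emptyset$. Then
$c_{\lambda,\mu}^\nu\ne0$ by saturation~\cite{KT}. By A.~J.~Hoffman's error
bound for linear inequalities~\cite{Hof}, all the hives being counted lie at
bounded distance from $N\Pi$. Their number is $O(N^{\dim\Pi})$, and $\dim\Pi$
is the degree of $c_{N\lambda,N\mu}^{N\nu}$.
\end{proof}

A \emph{shape chamber} is a connected component of the set of generic real
triples of decreasing vectors with $|\lambda|+|\mu|=|\nu|$.

\begin{theorem}[Exact degree]\label{thm:exact}
Let $f$ be the eventual polynomial of $c_{u,v}^w$ along an affine family of
generic shape with $\ell(w)=\ell(u)+\ell(v)$. Then either $f=0$ or
\[
\deg f=D-\ell(\bar u)-\ell(\bar v)+\ell(\bar w).
\]
Which case occurs depends only on $\bar u,\bar v,\bar w$ and the shape chamber.
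\end{theorem}

\begin{proof}
Take $\br=(1,\dotsc,h)$ and $d=0$. The length condition gives
$e=\ell(\bar u)+\ell(\bar v)-\ell(\bar w)$. If $e<0$, then $f=0$ by
Proposition~\ref{prop:LR}, so assume $e\ge0$.

\emph{Step 1: a difference operator.}
The monomials in \eqref{eq:stair} are linearly independent over the
$S_h$-invariants. Hence \eqref{eq:sorting} gives
$E_\sigma(\xi)=\bar\partial_{\sigma^{-1}w_0}\prod_{i<l}(x_i-\xi_l)$ at $Q=0$.
Its part of lowest degree is the double Schubert polynomial
$\Sch_\sigma(x;\xi_h,\dotsc,\xi_1)$. Passing to the associated graded ring
$H_T^*(Y)[\xi,\eta]$, we see that the degree-$e$ part $\omega$ of $\Omega_0$ is
the coefficient of $\Sch_{\bar w}(x;y_h,\dotsc,y_1)$ in
\[
\Sch_{\bar u}(x;\xi_h,\dotsc,\xi_1)\,\Sch_{\bar v}(x;\eta_h,\dotsc,\eta_1).
\]
These polynomials, and the ideal of relations of $H_T^*(Y)$, are invariant
under simultaneous translation of all variables. So $\omega$ is a form of
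degree $e$ in the differences of the variables $\xi_i,\eta_i,y_i$.

Let $\mathcal C$ be the shape chamber. By \eqref{eq:steinberg}, there is a
polynomial $P$ of degree at most $D$ on the hyperplane
$|a|+|b|-|c|=\binom h2$ that eventually agrees with $L$ on every lattice ray
with direction in $\mathcal C$. Define a linear functional on Laurent
polynomials in $\xi,\eta,y$ by
\[
\phi(\xi^a\eta^by^{-c-\mathbf1})=
\begin{cases}P(a,b,c),&|a|+|b|-|c|=\binom h2,\\0,&\text{otherwise,}\end{cases}
\]
where $\mathbf1=(1,\dotsc,1)$. It is supported in total degree
$\binom h2-h=D-1$. By Proposition~\ref{prop:LR}, along our family $c_{u,v}^w$
eventually equals
\[
P_\omega(a,b,c)\coloneqq\phi(\omega\,\xi^a\eta^by^{-c-\mathbf1}),
\]
which is a polynomial on the hyperplane $|a|+|b|-|c|=\binom h2-e$.
Multiplication by a difference of two variables acts on $P$ as a finite
difference. Hence $\deg P_\omega\le D-e$, and its part of degree $D-e$ is
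\[
W=\omega(\partial_\lambda,\partial_\mu,-\partial_\nu)P_D,
\]
where $P_D(\lambda,\mu,\nu)$ is the degree-$D$ part of $P$. If $P_\omega=0$,
then $f=0$. It remains to show that otherwise $W$ is nonzero at every integer
point of $\mathcal C$.

\emph{Step 2: if $P_\omega\ne0$, then $W\ne0$.}
Let $\nabla$ be the sum of the partial derivatives in all variables; for its
action on Schubert polynomials, see~\cite{HPSW}. Write $\mathbf e_i$ for the
unit vectors. We have $\nabla\Delta=0$ and
$\nabla\cA(y^a)=\sum_ia_i\cA(y^{a-\mathbf e_i})$. The Leibniz rule gives
\[
\sum_i(c_i+1)L(a,b,c+\mathbf e_i)
=\sum_ia_iL(a-\mathbf e_i,b,c)+\sum_ib_iL(a,b-\mathbf e_i,c).
\]
The polynomial $P$ satisfies this identity on a Zariski dense subset of the
relevant hyperplane, and hence on all of it. This says that
$\phi\circ\nabla=0$.

Let $g$ be a form in the differences of the variables. For $k\ne-1$ we have
$gy_1^k=\nabla(gy_1^{k+1})/(k+1)$. Therefore
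\begin{equation}\label{eq:socle}
\phi(gy_1^k)\ne0\quad\Longrightarrow\quad k=-1\text{ and }\deg g=D.
\end{equation}
Let $\mathfrak m$ be the ideal generated by the differences. Since
$\deg P\le D$, we have $\phi(\mathfrak m^{D+1})=0$. By Taylor expansion, every
Laurent monomial is a combination of elements $gy_1^k$ modulo
$\mathfrak m^{D+1}$. So if $P_\omega\ne0$, then $\phi(\omega gy_1^k)\ne0$ for
some $g$ and $k$, and \eqref{eq:socle} forces $\deg g=D-e$. This nonzero number
is a combination of finite differences of $P_\omega$ of order $D-e$. Thus
$W\ne0$.

\emph{Step 3: if $W\ne0$, then $W>0$ at the integer points of $\mathcal C$.}
Let $\mathcal F$ be the variety of triples $(F,F',F'')$ of complete flags in
$\mathbb C^h$. In its rational $SL_h$-equivariant Chow ring, interpret
$\xi_i$, $\eta_i$ and $y_{h+1-i}$ as the first Chern classes of the duals of
$F_i/F_{i-1}$, $F'_i/F'_{i-1}$ and $F''_i/F''_{i-1}$. Let $Z$ be the variety of
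quadruples $(F,F',F'',G)$ in which the flag $G$ lies in the Schubert varieties
indexed by $\bar u$, $\bar v$ and $w_0\bar w$ for $F$, $F'$ and $F''$,
respectively. For fixed $G$ the three conditions concern different factors, so
$[Z]$ is the product of their classes. By the duality of opposite Schubert
classes, $\omega$ is the pushforward of $[Z]$ to $\mathcal F$. It is thus the
class of an invariant effective cycle, possibly zero.

An integer point $(\lambda,\mu,\nu)\in\mathcal C$ gives the ample class
\[
H=\sum_i(\lambda_i\xi_i+\mu_i\eta_i-\nu_iy_i).
\]
By the Borel--Weil theorem, the invariant sections of $NH$ have dimension
$c_{N\lambda,N\mu}^{N\nu}$. The Hilbert--Mumford inequalities compare
$\lambda_I+\mu_J$ with $\nu_K$ for $0<|I|=|J|=|K|<h$. Hence all these classes
$H$ have the same semistable locus, and it consists of stable points. It is
nonempty because $P_D\ne0$. The quotient $\mathcal M$ is projective of
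dimension $3\binom h2-(h^2-1)=D$, and $H$ descends to an ample rational class.
Asymptotic Riemann--Roch gives $P_D=\int_{\mathcal M}H^D/D!$, so
\[
W(\lambda,\mu,\nu)=\frac1{(D-e)!}\int_{\mathcal M}\omega\,H^{D-e}.
\]
Since $W\ne0$, the effective cycle induced by $\omega$ on $\mathcal M$ is
nonzero. It has positive degree with respect to every ample class, which
finishes the proof.
\end{proof}

For nongeneric shapes we do not determine the exact degree in general.
Proposition~\ref{prop:hive} bounds it, and for $h\ge3$
Theorem~\ref{thm:leading} decides when it equals $D$.

\section{Stable Lascoux expansions}\label{sec:lascoux}

The Grothendieck polynomials $\mathfrak G^{(\beta)}_w$ are obtained from
dominant monomials by the operators
$\partial_i^\beta f=\partial_i((1+\beta x_{i+1})f)$. The Lascoux polynomials
$\mathfrak L^{(\beta)}_\alpha$ are obtained by the operators
$f\mapsto\partial_i^\beta(x_if)$. At $\beta=0$ the latter become the Demazure
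operators $\pi_i$, and $\mathfrak L^{(0)}_\alpha$ is the key polynomial
$\kappa_\alpha$. The case $w(N)=N*u$ of the following theorem is the
Grothendieck--Lascoux conjecture in~\cite[Sec.~6]{Ale}.

\begin{theorem}[Stable Lascoux expansion]\label{thm:lascoux}
Suppose that $\code(w(N))\in\N^h$ is affine in $N$ for $N\gg0$. There are
finitely many positive integers $c_j$, integers $0\le k_j\le\binom h2$, and
vectors $\gamma_j\in\N^h$ and $\delta_j\in\Z^h$ such that
\[
\mathfrak G^{(\beta)}_{w(N)}
=\sum_jc_j\beta^{k_j}\mathfrak L^{(\beta)}_{N\gamma_j+\delta_j}
\qquad(N\gg0).
\]
\end{theorem}

\begin{proof}
Call a family of polynomials \emph{stable} if, for $N\gg0$, it is a fixed
finite integer combination of keys with affine indices. Let $\alpha\in\N^h$ be
weakly decreasing. By the lemma on a dominant exponent and fixed operators
in~\cite[Sec.~6]{Ale}, applying to $x^{N\alpha}$ a fixed sequence of operators
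$\pi_i$ and multiplications by integer polynomials gives a stable family.
Multiplication by $x_1\dotsm x_h$ commutes with these operations and adds
$\mathbf1$ to key indices. Also $\partial_if=\pi_i(x_i^{-1}f)$. Clearing
denominators therefore lets us use the $\partial_i$ as well, and start from
$x^{N\alpha+\alpha_0}$ for any eventually nonnegative exponent
$N\alpha+\alpha_0$.

By dominant sorting, as in \eqref{eq:sorting},
$\mathfrak G^{(\beta)}_{w(N)}=\partial_\tau^\beta x^{N\alpha+\alpha_0}$ for
$N\gg0$, with $\tau\in S_h$ fixed and $\alpha$ weakly decreasing. So its degree
in $\beta$ is at most $\binom h2$, and each of its coefficients in $\beta$ is
stable. Each coefficient of $\mathfrak L^{(\beta)}_{N\gamma+\delta}$ is stable
too, because the relative order of the entries of $N\gamma+\delta$ is
eventually constant.

M.~Shimozono and T.~Yu proved that
$\mathfrak G^{(\beta)}_{w}
=\sum_{k,\zeta}g_{k,\zeta}\beta^k\mathfrak L^{(\beta)}_\zeta$
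with nonnegative integers $g_{k,\zeta}$~\cite{SY}. Lascoux polynomials have
nonnegative coefficients and contain the monomial $x^\zeta$. So only
$k\le\binom h2$ and $\zeta\in\N^h$ occur. Comparing coefficients of $\beta^k$
gives
\[
\sum_\zeta g_{k,\zeta}\kappa_\zeta
=[\beta^k]\Bigl(\mathfrak G^{(\beta)}_{w(N)}
-\sum_{k'<k}\sum_\zeta g_{k',\zeta}\beta^{k'}
\mathfrak L^{(\beta)}_\zeta\Bigr).
\]
By induction on $k$, the subtracted sum eventually has fixed coefficients and
affine indices. The right side is then stable. Keys are linearly independent,
so the terms of order $k$ also have fixed coefficients and affine indices. The
induction ends at $k=\binom h2$.
\end{proof}

\end{document}
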